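\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide, hyperref}

\title{Separators and the diameter of graph associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ssm}{\smallsetminus}
\newcommand{\flipGraph}{\mathcal{F}}
\newcommand{\tubing}{\mathsf{T}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\td}{td}

\begin{document}

\begin{abstract}
The graph associahedron of a graph~$G$ is a polytope whose edges are the flips between maximal tubings on~$G$. We show that its diameter lies between constant multiples of~$\max_t t\,\sigma_t$ and of~$\sum_t \sigma_t$, where~$\sigma_t$ is the least number of vertices whose deletion breaks~$G$ into components with at most~$t$ vertices. This determines the diameter for every graph up to a logarithmic factor, and up to a constant factor for expanders and cubic grids. We also give its order of magnitude for every tree, and prove that among connected graphs on~$n \ge 11$ vertices the path has the smallest diameter, as expected by Manneville and Pilaud.

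\medskip
\noindent
{\sc keywords.}
Graph associahedron, graph diameter, vertex separator, treewidth.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

The \defn{permutahedron} and the \defn{associahedron} record two basic ways of rearranging~$n$ objects: by adjacent transpositions in a list, and by rotations in a binary tree. The graph of the first polytope has diameter~$\binom{n}{2}$. The graph of the second has diameter~$2n-6$, as proved by D.~Sleator, R.~Tarjan and W.~Thurston~\cite{STT} for large~$n$ and by L.~Pournin~\cite{Pournin} for all~$n \ge 11$.

Both polytopes are \defn{graph associahedra}, in the sense of M.~Carr and S.~Devadoss~\cite{CarrDevadoss}: they correspond to the complete graph and to the path. We write~$\delta(G)$ for the diameter of the graph associahedron of a graph~$G$. For a connected graph with~$n$ vertices and~$e$ edges, T.~Manneville and V.~Pilaud~\cite{MannevillePilaud} proved that
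\begin{equation}
\label{eq:MP}
\max(e, 2n-20) \le \delta(G) \le \binom{n}{2},
\end{equation}
and they expected that~$2n-20$ can be replaced by~$2n-6$. (Their graphs have $n+1$ vertices, so these two numbers appear there as~$2n-18$ and~$2n-4$.)

Later work located~$\delta(G)$ within this range for particular families. L.~Pournin~\cite{PourninCyclo} treated cycles. J.~Cardinal, S.~Langerman and P.~P\'erez-Lantero~\cite{CLP} showed that the largest diameter for a tree is~$\Theta(n \log n)$, and B.~Berendsohn~\cite{Berendsohn} found the order of the diameter for every caterpillar. J.~Cardinal, L.~Pournin and M.~Valencia-Pabon~\cite{CPV} proved that~$\delta(G) = \Theta(e)$ for trivially perfect graphs, deduced that~$\delta(G) \le 2n \td(G)$ where~$\td$ is the treedepth, and placed the largest diameter for treewidth~$k$ between~$\Omega(kn)$ and~$O(kn \log n)$. None of these lower bounds exceeds the order~$e + n \log n$. For sparse graphs such as grids or expanders, they leave a polynomial gap.

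In this paper, we reduce this gap to a logarithmic factor for all graphs. For an integer~$t \ge 1$, let~$\sigma_t(G)$ be the least size of a vertex set~$Z$ such that every connected component of~$G - Z$ has at most~$t$ vertices. Our main result is proved in Section~\ref{sec:separators}.

\begin{theorem}
\label{theo:separators}
Every graph~$G$ satisfies
\[
10^{-7} \, \max_{t \ge 1} \, t \, \sigma_t(G) \; \le \; \delta(G) \; \le \; 8 \sum_{t \ge 1} \sigma_t(G).
\]
\end{theorem}

The new part is the lower bound, while the upper bound reformulates a result of~\cite{CPV}. As~$\sigma_t(G) = 0$ for~$t \ge n$, the two bounds are within a factor~$O(\log n)$. Each of them is attained up to a constant factor, and the gap cannot be reduced using only the orders of magnitude of the numbers~$\sigma_t(G)$, see Remark~\ref{rem:optimal}. For many graphs, the two bounds have the same order. We collect some consequences, together with the solution of the extremal problem for treewidth.

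\begin{corollary}
\label{coro:families}
\begin{enumerate}[(i)]
\item Every graph~$G$ with at least one edge satisfies~$\delta(G) = \Omega(\td(G)^2)$. Hence~$\delta(G)$ is quadratic in~$n$ if and only if~$\td(G)$ is linear in~$n$.
\item Expanders on~$n$ vertices, in particular cubic expanders, have~$\delta(G) = \Theta(n^2)$.
\item For fixed~$d \ge 2$, the grid~$[\ell]^d$ on~$n = \ell^d$ vertices has~$\delta(G) = \Theta(n^{2-1/d})$. The maximum of~$\delta(G)$ over planar graphs on~$n$ vertices is~$\Theta(n^{3/2})$.
\item Uniformly for~$1 \le k < n$, the maximum of~$\delta(G)$ over the graphs on~$n$ vertices of treewidth at most~$k$ is~$\Theta(kn \log(2n/k))$. The same holds for pathwidth.
\end{enumerate}
\end{corollary}

In Section~\ref{sec:trees}, we remove the logarithmic gap for trees. Root a tree at any vertex. For each vertex with children, declare one child with the most descendants to be \defn{heavy}, and its siblings to be \defn{light}. The edges to heavy children partition the vertices into \defn{heavy paths}. Let~$m_v$ be the total size of the subtrees rooted at the light children of~$v$, and let~$m_P = \sum_{v \in P} m_v$ for a path~$P$. Logarithms are binary, and terms with~$m_v = 0$ are omitted.

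\begin{theorem}
\label{theo:trees}
For every tree~$G$ on~$n \ge 2$ vertices,
\[
\delta(G) = \Theta\Big( n + \sum_{P \text{ heavy path}} \; \sum_{v \in P} m_v \log \frac{2m_P}{m_v} \Big).
\]
\end{theorem}

This extends the theorem of~\cite{Berendsohn} on caterpillars, which we use in the proof. Search trees on graphs are also the subject of the dissertation~\cite{BerendsohnThesis}. We could not consult it, and it may overlap with our Section~\ref{sec:trees}. Finally, we obtain the optimal linear term in~\eqref{eq:MP}.

\begin{theorem}
\label{theo:linear}
Every connected graph~$G$ on~$n$ vertices satisfies~$\delta(G) \ge 2n-6$. If~$G$ is neither a path nor a cycle, then~$\delta(G) \ge 2n-5$.
\end{theorem}

We do not determine the diameter up to a constant factor for every graph. Question~\ref{qu:open} states what we believe to be the missing estimate.


\section{Preliminaries}
\label{sec:preliminaries}

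\subsection{Tubings, spines and flips}

We follow the terminology of~\cite{MannevillePilaud}. Let~$G$ be a simple graph on a set~$V$ of~$n$ vertices. A \defn{tube} is a non-empty set of vertices inducing a connected subgraph. A \defn{tubing} is a set of tubes, any two of which are nested, or are disjoint with no edge between them. In a maximal tubing, let~$T_v$ denote the smallest tube containing the vertex~$v$. The sets~$T_v$ are distinct, and they are the sets of descendants in a rooted forest on~$V$, called the \defn{spine}. Here each vertex counts as its own descendant and ancestor.

If~$v$ is a child of~$u$ in the spine, the \defn{flip} of~$T_v$ replaces this tube by the connected component of~$G[T_u \ssm \{v\}]$ containing~$u$. The \defn{flip graph}~$\flipGraph(G)$ has the maximal tubings as vertices and the flips as edges. It is the graph of the graph associahedron, so that~$\delta(G)$ is its diameter.

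\subsection{Orderings and swaps}

An \defn{ordering} is a list~$\pi = (v_1, \dots, v_n)$ of all the vertices. Its \defn{suffixes} are the sets~$S_i = \{v_i, \dots, v_n\}$, including~$S_{n+1} = \varnothing$. It defines a maximal tubing~$\tubing(\pi)$, in which~$T_{v_i}$ is the component of~$G[S_i]$ containing~$v_i$. A \defn{swap} exchanges two consecutive vertices~$v_i, v_{i+1}$. It is \defn{costly} if they lie in the same component of~$G[S_i]$, and \defn{free} otherwise. The next statement expresses the known fact that the normal fan of a graph associahedron coarsens that of the permutahedron~\cite{Postnikov}.

\begin{lemma}
\label{lem:swaps}
Every maximal tubing is of the form~$\tubing(\pi)$. The distance between~$\tubing(\pi)$ and~$\tubing(\pi')$ in~$\flipGraph(G)$ is the least number of costly swaps in a sequence of swaps from~$\pi$ to~$\pi'$.
\end{lemma}

\begin{proof}
The orderings that define a given maximal tubing are the linear extensions of its spine, with ancestors first. The swap of consecutive vertices~$u,v$ is costly exactly when~$v$ is a child of~$u$. In this case it flips~$T_v$, and otherwise it preserves the tubing. Conversely, any two linear extensions of a spine are connected by swaps of incomparable vertices, which are free, and any vertex immediately follows its parent in some linear extension.
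\end{proof}

If~$H$ is a subgraph of~$G$, a sequence of swaps on~$G$ restricts to a sequence of swaps on~$H$, and a swap which is costly for~$H$ is costly for~$G$. This gives the monotonicity theorem of~\cite{MannevillePilaud} in the following form: for vertex-disjoint subgraphs~$H_1, \dots, H_p$ of~$G$,
\begin{equation}
\label{eq:additive}
\delta(G) \ge \delta(H_1) + \dots + \delta(H_p).
\end{equation}


\section{Separators}
\label{sec:separators}

\subsection{Strategy}

We put a pseudometric on the subsets of~$V$, so that the suffixes of an ordering form a path with steps of length at most~$1$. A swap moves this path across a square, and the square is degenerate when the swap is free. The number of costly swaps is thus at least the area of a disk bounded by two such paths. If the first path visits~$q$ points which are at distance~$r$ from each other and from the second path, this area is~$\Omega(qr^2)$. When the balanced separators of~$G$ have size at least~$k$, we find such paths with~$q r^2 = \Omega(nk)$.

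Two classical ideas enter here. Bounding an area by the lengths of concentric circles is the coarea argument of metric geometry, see for instance~\cite{Gromov}. Following the component that holds the majority of a fixed set comes from the theory of tangles and havens~\cite{RobertsonSeymour, SeymourThomas}.

\subsection{An area inequality}
\label{subsec:area}

Fix a non-empty set~$R \subseteq V$. For~$S \subseteq V$, let~$\beta(S)$ be the vertex set of the component of~$G[S]$ that contains more than half of~$R$, and let~$\beta(S) = \varnothing$ if there is none. The map~$\beta$ preserves inclusion, and
\begin{equation}
\label{eq:beta}
\beta(S \ssm Z) = \beta\big( \beta(S) \ssm Z \big) \qquad \text{for all } S, Z \subseteq V.
\end{equation}
For~$S, S' \subseteq V$, we define
\[
d(S,S') = \min \big\{ |Z| \;:\; Z \subseteq V, \; \beta(S \ssm Z) = \beta(S' \ssm Z) \big\}.
\]

\begin{lemma}
\label{lem:metric}
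The function~$d$ is a pseudometric with the following properties:
\begin{enumerate}[(i)]
\item $d(S, S \ssm \{v\}) \le 1$, and~$d(S, S \ssm \{v\}) = 0$ if~$v \notin \beta(S)$;
\item if~$S \subseteq S' \subseteq S''$, then~$d(S,S'') \ge \max \big( d(S,S'), d(S',S'') \big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:beta}, the equality~$\beta(S \ssm Z) = \beta(S' \ssm Z)$ persists when~$Z$ is enlarged. Taking unions then gives the triangle inequality. For~(i), take~$Z = \{v\}$, or~$Z = \varnothing$ when~$v \notin \beta(S)$. For~(ii), note that~$\beta(S \ssm Z) \subseteq \beta(S' \ssm Z) \subseteq \beta(S'' \ssm Z)$.
\end{proof}

\begin{proposition}
\label{prop:area}
Let~$r \ge 10$ and~$q \ge 1$. Assume that~$K_0 \subseteq K_1 \subseteq \dots \subseteq K_q \subseteq V$ satisfy~$d(\varnothing, K_0) \ge r$ and~$d(K_j, K_{j+1}) \ge r$ for~$0 \le j < q$. Then~$\delta(G) \ge qr^2/200$.
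\end{proposition}

\begin{proof}
We call~$K_0, \dots, K_{q-1}$ the \defn{centers}. By Lemma~\ref{lem:metric}\,(ii), they are at distance at least~$r$ from each other, from~$\varnothing$ and from~$V$. Let~$\pi$ be an ordering which has all the sets~$K_j$ as suffixes, and let~$\pi'$ be an ordering which starts with the vertices of~$K_0$.

We first show that every suffix~$S$ of~$\pi'$ is at distance at least~$r$ from every center~$K_j$. Suppose that~$\beta(S \ssm Z) = \beta(K_j \ssm Z) = W$ with~$|Z| < r$. The set~$W$ contains~$\beta(K_0 \ssm Z)$, which is not empty since~$d(\varnothing, K_0) \ge r$. Hence~$S$ meets~$K_0$, so that~$S \supseteq V \ssm K_0$ and~$S \cup K_j = V$. Being a component of both~$G[S \ssm Z]$ and~$G[K_j \ssm Z]$, the set~$W$ is then a component of~$G - Z$. This gives~$\beta(V \ssm Z) = \beta(K_j \ssm Z)$, which contradicts~$d(V,K_j) \ge r$.

Set~$p = \lfloor (r-3)/2 \rfloor$. For~$0 \le j < q$ and~$1 \le \rho \le p$, consider the ball
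\[
\mathcal{B}_{j,\rho} = \{ S \subseteq V \;:\; d(S,K_j) \le \rho \}.
\]
Along the suffixes of~$\pi$, the distance to~$K_j$ first decreases weakly from at least~$r$ to~$0$, and then increases weakly, by steps of at most~$1$. The suffixes of~$\pi$ in~$\mathcal{B}_{j,\rho}$ are therefore consecutive. The largest one~$A_{j,\rho}$ is at distance exactly~$\rho$ from~$K_j$, and the smallest one~$A'_{j,\rho}$ is contained in~$K_j$. Thus~$d(A_{j,\rho}, A'_{j,\rho}) \ge \rho$ by Lemma~\ref{lem:metric}\,(ii). Define
\[
\omega_{j,\rho}(S,S') =
\begin{cases}
d(A_{j,\rho}, S') - d(A_{j,\rho}, S) & \text{if } S, S' \in \mathcal{B}_{j,\rho}, \\
0 & \text{otherwise.}
\end{cases}
\]
For an ordering~$\tau$ with suffixes~$S_1, \dots, S_{n+1}$, let
\[
\Phi(\tau) = \sum_{j=0}^{q-1} \sum_{\rho=1}^{p} \sum_{i=1}^{n} \omega_{j,\rho}(S_i, S_{i+1}).
\]
For~$\pi$ the inner sums telescope, so that~$\Phi(\pi) \ge q \, p(p+1)/2$. The suffixes of~$\pi'$ avoid all the balls, so that~$\Phi(\pi') = 0$.

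Now consider a swap of~$u,v$, and let~$S$ be the suffix that starts with these two vertices. Write~$S^u = S \ssm \{u\}$, $S^v = S \ssm \{v\}$ and~$S^{uv} = S \ssm \{u,v\}$. The swap changes~$\Phi$ by the sum over~$j,\rho$ of
\[
\Delta_{j,\rho} = \omega_{j,\rho}(S,S^v) + \omega_{j,\rho}(S^v,S^{uv}) - \omega_{j,\rho}(S,S^u) - \omega_{j,\rho}(S^u,S^{uv}).
\]
\begin{itemize}
\item If the swap is free, then~$u$ or~$v$ is outside~$\beta(S)$, say~$v$ by symmetry. Then~$v \notin \beta(S^u)$ as well, so that~$d(S,S^v) = d(S^u,S^{uv}) = 0$. The first and last terms of~$\Delta_{j,\rho}$ vanish and the other two cancel. Hence~$\Phi$ is unchanged.
\item In all cases, $|\Delta_{j,\rho}| \le 4$. Moreover~$\Delta_{j,\rho} = 0$ unless~$\mathcal{B}_{j,\rho}$ contains some but not all of the four sets~$S, S^u, S^v, S^{uv}$. These sets are pairwise at distance at most~$2$, and~$2p+2 < r$. So this happens for at most one index~$j$, and for at most two radii~$\rho$. Hence~$\Phi$ changes by at most~$8$.
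\end{itemize}
Lemma~\ref{lem:swaps} now gives~$\delta(G) \ge q \, p(p+1)/16 \ge q(r-5)(r-3)/64 \ge qr^2/200$.
\end{proof}

\subsection{Growing a chain}

A \defn{separation} of~$G$ is a pair~$(A,B)$ of vertex sets with~$A \cup B = V$ and no edge between~$A \ssm B$ and~$B \ssm A$. Its \defn{order} is~$|A \cap B|$. We call it \defn{$\alpha$-balanced} if both~$A$ and~$B$ have at least~$\alpha n$ vertices, and we let~$k(G)$ be the least order of a $\frac18$-balanced separation. The set~$R$ of Section~\ref{subsec:area} is provided by the following statement.

\begin{lemma}
\label{lem:linked}
Let~$(C,D)$ be a $\frac14$-balanced separation of least order, with~$|D| \ge |C|$, and let~$R = C \cap D$. For every~$Z \subseteq V$ with~$|Z| < |R|/3$, some component of~$G[D \ssm Z]$ contains all but at most~$|Z|$ vertices of~$R$.
\end{lemma}

\begin{proof}
We can assume that~$Z \subseteq D$. Call a union~$X$ of components of~$G[D \ssm Z]$ \defn{large} if~$|R \ssm X| \le |Z|$. We claim that if~$D \ssm Z$ is partitioned into two such unions~$X,Y$, then one of them is large. Indeed, assume that~$|X| \ge |Y|$. Then~$|X \cup Z| \ge |D|/2 \ge n/4$, so that~$(X \cup Z, \, C \cup Y \cup Z)$ is a $\frac14$-balanced separation. Its order~$|R \cap X| + |Z|$ is at least~$|R|$, which means that~$X$ is large.

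The set~$D \ssm Z$ is large and the empty set is not. Let~$X$ be a minimal large union. If~$X$ is not a single component, partition it into two smaller unions~$X_1, X_2$. Neither is large, so their complements~$Y_1, Y_2$ in~$D \ssm Z$ are large. But~$X \cap Y_1 \cap Y_2 = \varnothing$, which forces~$|R| \le 3|Z|$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:balanced}
Every connected graph~$G$ on~$n \ge 2$ vertices satisfies~$\delta(G) \ge n \, k(G) / (2 \cdot 10^5)$.
\end{proposition}

\begin{proof}
Write~$k = k(G)$. Since~$\delta(G) \ge n-1$ by~\eqref{eq:MP}, we can assume that~$k \ge 60$. Take~$C$, $D$ and~$R$ as in Lemma~\ref{lem:linked}, set~$s = |R| \ge k$, and define~$\beta$ and~$d$ from this set~$R$. The lemma says that
\begin{equation}
\label{eq:linked}
|R \ssm \beta(D \ssm Z)| \le |Z| \qquad \text{whenever } |Z| < s/3.
\end{equation}
In particular, $d(\varnothing, D) \ge s/3$. We distinguish two cases.

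\medskip
\noindent
{\bf Case 1: $s \le n/16$.}
We construct a chain starting from~$K_0 = D$. Assume that~$K_j \supseteq D$ has been constructed and that~$X = V \ssm K_j$ has at least~$n/8$ vertices. Note that~$X \subseteq C$.

There are~$k$ vertex-disjoint paths from~$X$ to~$R$ in~$G[C]$. Otherwise, Menger's theorem would give a separation~$(A,B)$ of~$G[C]$ of order less than~$k$ with~$X \subseteq A$ and~$R \subseteq B$, and~$(A, B \cup D)$ would be a $\frac18$-balanced separation of~$G$ of the same order. Shorten these paths so that only their first vertices lie in~$X$, and let~$K_{j+1}$ be~$K_j$ together with these~$k$ first vertices.

Let~$|Z| < k/3$. At most~$|Z|$ of the paths meet~$Z$, and by~\eqref{eq:linked} at most~$|Z|$ of them end outside~$\beta(D \ssm Z)$. So one path avoids~$Z$ and ends in~$\beta(D \ssm Z)$. Its first vertex belongs to~$\beta(K_{j+1} \ssm Z)$ but not to~$K_j$. This shows that~$d(K_j, K_{j+1}) \ge k/3$.

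As~$|V \ssm D| = |C| - s \ge 3n/16$ and each step uses~$k$ vertices, we can perform~$q \ge n/(16k)$ steps. Proposition~\ref{prop:area} with~$r = k/3$ gives~$\delta(G) \ge nk/28800$.

\medskip
\noindent
{\bf Case 2: $s > n/16$.}
Let~$r = \lfloor s/6 \rfloor$, so that~$r \ge 10$ and~$r \ge s/7$. Choose a set~$B$ of~$r$ vertices of~$R$, and put~$K_0 = D \ssm B$ and~$K_1 = D$. Let~$|Z| < r$. Applying~\eqref{eq:linked} to~$Z \cup B$ shows that~$\beta(K_0 \ssm Z) \ne \varnothing$, and applying it to~$Z$ shows that~$\beta(K_1 \ssm Z)$ meets~$B$. Hence~$d(\varnothing, K_0) \ge r$ and~$d(K_0,K_1) \ge r$. Proposition~\ref{prop:area} with~$q = 1$ gives~$\delta(G) \ge s^2/9800 \ge nk/156800$.
\end{proof}

\subsection{Diameter bounds}

We can now prove our main result. We abbreviate~$\sigma_t(G)$ to~$\sigma_t$.

\begin{proof}[Proof of Theorem~\ref{theo:separators}]
For the lower bound, fix~$t \ge 1$. As long as the current graph has a component~$H$ with more than~$t$ vertices, choose a $\frac18$-balanced separation~$(A,B)$ of~$H$ of order~$k(H)$ and delete~$A \cap B$. The resulting components have at most~$\frac78 |H|$ vertices, where~$|H|$ is the number of vertices of~$H$. For~$j \ge 0$, let~$\mathcal{H}_j$ be the set of the components~$H$ split during this process that satisfy~$t (8/7)^j < |H| \le t (8/7)^{j+1}$. Two members of~$\mathcal{H}_j$ cannot be nested, so they are disjoint. By~\eqref{eq:additive} and Proposition~\ref{prop:balanced},
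\[
\delta(G) \ge \frac{t \, (8/7)^j}{2 \cdot 10^5} \sum_{H \in \mathcal{H}_j} k(H).
\]
Summing over~$j$, the number of deleted vertices is at most~$2 \cdot 10^5 \sum_{j \ge 0} (7/8)^j \, \delta(G)/t \le 10^7 \, \delta(G)/t$. This number is at least~$\sigma_t$.

For the upper bound, we follow~\cite{CPV}. Let~$\pi = (v_1, \dots, v_n)$ be an ordering, with tubes~$T_v$. Any other ordering is transformed into~$\pi$ by moving~$v_1$ to the first position, then~$v_2$ to the second, and so on. While~$v_i$ moves, its costly swaps involve distinct vertices of~$T_{v_i}$. Therefore
\begin{equation}
\label{eq:upper}
\delta(G) \le 2 \sum_{v \in V} \big( |T_v| - 1 \big).
\end{equation}
Let~$Z_t$ be a set realizing~$\sigma_t$. Choose~$\pi$ by listing the vertices of the sets~$Z_{2^j}$ for decreasing~$j \ge 0$, without repetitions, followed by the remaining vertices. A vertex first listed with~$Z_{2^j}$ comes after all of~$Z_{2^{j+1}}$, so its tube has at most~$2^{j+1}$ vertices. The tubes of the remaining vertices are singletons. Since~$\sigma_t$ is non-increasing in~$t$, we get~$\delta(G) \le 2 \sum_{j \ge 0} 2^{j+1} \sigma_{2^j} \le 8 \sum_{t \ge 1} \sigma_t$.
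\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:families}]
(i) The treedepth is the least height of a spine. Listing~$Z_t$ first shows that~$\td(G) \le \sigma_t + t \le 10^7 \, \delta(G)/t + t$, and we take~$t = \lceil \sqrt{\delta(G)} \, \rceil$. The last claim also uses the bound~$\delta(G) \le 2n \td(G)$ of~\cite{CPV}.

\smallskip
(ii) Here an expander is a graph in which every set~$X$ of at most~$n/2$ vertices has at least~$\varepsilon |X|$ neighbors outside~$X$, for a fixed~$\varepsilon > 0$. Let~$t = \lfloor n/4 \rfloor$. If~$|Z_t| \le n/2$, some union of components of~$G - Z_t$ has between~$n/4$ and~$n/2$ vertices, and all its outside neighbors lie in~$Z_t$. Hence~$\sigma_t = \Omega(n)$ and~$\delta(G) = \Omega(n^2)$. The upper bound is in~\eqref{eq:MP}.

\smallskip
(iii) Join each ordered pair of vertices of the grid by the path that corrects the coordinates one after the other. Each vertex lies on at most~$dn\ell$ of these paths, and~$Z_{\lfloor n/2 \rfloor}$ meets at least~$n^2/2$ of them. Hence~$\sigma_{\lfloor n/2 \rfloor} \ge n/(2d\ell)$, which gives the lower bound. Cutting along regularly spaced hyperplanes gives~$\sigma_t = O(n/t^{1/d})$, and thus the upper bound. For planar graphs, the lower bound comes from square grids. The upper bound comes from the estimate~$\sigma_t = O(n/\sqrt{t})$, obtained by iterating the planar separator theorem~\cite{LiptonTarjan}.

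\smallskip
(iv) In a rooted tree decomposition of width at most~$k$, choose a lowest node whose subtree covers more than~$t$ vertices, delete its bag, and discard the other vertices covered by this subtree. The latter form components with at most~$t$ vertices. Repeating this step shows that~$\sigma_t \le \min(n, (k+1)n/t)$. Summing over~$t < n$ gives the upper bound.

For the lower bound, set~$r = \lceil k/2 \rceil$ and~$m = \lfloor n/(2r) \rfloor \ge 1$. Let~$H$ be the \defn{comb} obtained by attaching a leaf to each vertex of a path on~$m$ vertices. It has pathwidth~$1$, and~$\delta(H) = \Omega(m \log 2m)$ by~\cite{Berendsohn}. Replace each vertex of~$H$ by a clique on~$r$ vertices, and each edge by a complete bipartite graph. (Such a substitution of cliques is also used in~\cite{Ito}.) The resulting graph~$G$ has at most~$n$ vertices and pathwidth at most~$2r-1 \le k$.

Take two orderings of~$H$ at distance~$\delta(H)$, expand each vertex into its clique, and consider a sequence of swaps between the expanded orderings. Pick a uniformly random vertex in each clique. The restriction of the sequence to this copy of~$H$ has at least~$\delta(H)$ costly swaps, and each swap of~$G$ appears in it with probability at most~$r^{-2}$. Hence~$\delta(G) \ge r^2 \delta(H) = \Omega(kn \log(2n/k))$. Adding isolated vertices yields a graph with exactly~$n$ vertices.
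\end{proof}

\begin{remark}
\label{rem:optimal}
The path and the comb on~$n$ vertices both have~$\sigma_t = \Theta(n/t)$ for~$t \le n/2$, and~$\sigma_t \le 1$ for larger~$t$. Their diameters are~$\Theta(n)$ and~$\Theta(n \log n)$ respectively. So the path attains the order of the lower bound in Theorem~\ref{theo:separators}, and the comb that of the upper bound. The gap shrinks for large diameters: combining~$\sigma_t \le n$ with~$\sigma_t \le 10^7 \, \delta(G)/t$ gives
\[
\sum_{t \ge 1} \sigma_t = O\Big( \delta(G) \log \frac{2n^2}{\delta(G)} \Big)
\]
for every graph with at least one edge.
\end{remark}

\begin{remark}
In any maximal tubing, at least~$\sigma_t$ vertices have a tube of size greater than~$t$. Thus~$\sum_t \sigma_t$ is within a constant factor of the minimum of the sum in~\eqref{eq:upper}. This minimum is the least number of edges of a trivially perfect supergraph of~$G$. The upper bound of~\cite{CPV}, which is twice this number, is therefore tight up to a factor~$O(\log n)$ for every graph.
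\end{remark}

We know of no graph for which the upper bound overestimates the diameter by more than a constant factor and an additive term~$O(n \log n)$.

\begin{question}
\label{qu:open}
Does every graph~$G$ on~$n$ vertices satisfy~$\sum_{t \ge 1} \sigma_t(G) = O\big( \delta(G) + n \log n \big)$?
\end{question}


\section{Trees}
\label{sec:trees}

\subsection{The order of the diameter}

For the lower bound in Theorem~\ref{theo:trees}, we count alternations. This method goes back to R.~Wilber~\cite{Wilber} and was brought to graph associahedra in~\cite{CLP}, see also~\cite{Berendsohn, CPV}. We need it in the following form.

\begin{lemma}
\label{lem:alternation}
Let~$\pi$ be an ordering of a graph whose non-empty suffixes are all tubes. Color the vertices with two colors, and let~$a$ be the number of color changes along~$\pi$. Any sequence of swaps from~$\pi$ to its reverse has at least~$a/2$ costly swaps between vertices of different colors.
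\end{lemma}

\begin{proof}
Let~$x$ be the last vertex of~$\pi$, and follow the list of the ancestors of~$x$ in the spine, from the root down. This list is~$\pi$ at the start and~$(x)$ at the end. A free swap does not affect it. A costly swap from~$u,v$ to~$v,u$ either preserves it, or replaces a factor~$u$ or~$uv$ by a factor~$v$ or~$vu$. The number of color changes in the list is thus constant if~$u$ and~$v$ have the same color, and varies by at most~$2$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:trees}]
The \defn{light descendants} of a vertex~$v$ are the~$m_v$ vertices in the subtrees of its light children. For a heavy path~$P$, set~$E_P = \sum_{v \in P} m_v \log(2m_P/m_v)$.

\medskip
\noindent
{\bf Upper bound.}
Let~$P$ be the heavy path through the root. Let~$H$ be the caterpillar on~$V$ formed by~$P$, with all the light descendants of each~$v \in P$ attached to~$v$ as leaves. The theorem of B.~Berendsohn~\cite{Berendsohn} gives~$\delta(H) = O(|P| + E_P)$.

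Given an ordering~$\pi$, let~$\pi'$ list~$P$ from the root down, and then the other vertices in the order of~$\pi$. Take a sequence of swaps from~$\pi$ to~$\pi'$ of which at most~$\delta(H)$ are costly for~$H$. In each ordering of this sequence, relabel the leaves of~$H$ attached to each~$v \in P$ so that they appear in the same relative order as in~$\pi$. These relabelings are automorphisms of~$H$. We obtain a sequence from~$\pi$ to~$\pi'$ which has at most~$\delta(H)$ costly swaps for~$H$ and never exchanges two leaves attached to the same vertex. For every other pair of vertices, the path joining them in~$G$ contains all the vertices of the path joining them in~$H$. So each swap of this sequence which is costly for~$G$ is costly for~$H$.

Once~$P$ is listed first, swaps between different components of~$G - P$ are free, and we treat each component recursively. Every maximal tubing is thus at distance~$O(\sum_P (|P| + E_P))$ from the tubing whose spine is the rooted tree~$G$ itself. It remains to note that~$\sum_P |P| = n$.

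\medskip
\noindent
{\bf Lower bound.}
We build an ordering~$\pi$ in which every vertex precedes its parent in~$G$. To \defn{merge} two lists is to interleave them, alternating between them for as long as possible. The \defn{gain} of a merge is the length of the shorter list. Consider a heavy path~$P$, and assume that the subtrees of the light children of its vertices are already ordered. We proceed in three steps.
\begin{enumerate}[(a)]
\item For~$v \in P$, let~$g_v$ be the largest size of a subtree rooted at a light child of~$v$, or~$0$ if there is none. Divide these subtrees into two groups whose total sizes differ by at most~$g_v$. Concatenate the lists within each group and merge the two results. This orders the light descendants of~$v$, with gain at least~$(m_v - g_v)/2$.
\item We order the light descendants of a subpath~$I$ with~$m_I > 0$ recursively, starting from~$I = P$. Choose a vertex~$v = v(I)$ of~$I$ such that the two remaining subpaths~$I^-, I^+$ satisfy~$m_{I^\pm} \le m_I/2$. Merge the list of~$I^-$ with that of~$v$, and the result with the list of~$I^+$. These two merges gain~$\min(m_{I^-}, m_v) + m_{I^+} \ge (m_I - m_v)/2$ in total.
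\item Append the vertices of~$P$, from the bottom up.
\end{enumerate}

To each merge we associate two color classes: its two lists, enlarged by the corresponding vertices of~$P$. In Step~(a), the vertex~$v$ is added to either list. The union~$U$ of the two classes induces a subtree of~$G$. As children precede their parents, the non-empty suffixes of the restriction of~$\pi$ to~$U$ are tubes, and the number of color changes in this restriction is at least the gain. Moreover, two vertices receive different colors in at most one merge. We apply Lemma~\ref{lem:alternation} to each graph~$G[U]$, along a shortest sequence from~$\pi$ to its reverse. This gives~$2\delta(G) \ge \sum_P \gamma_P$, where~$\gamma_P$ is the total gain of the merges performed for~$P$.

Since also~$\delta(G) \ge n-1$, it suffices to show that~$E_P = O(|P| + \gamma_P)$ whenever~$m_P > 0$. Let~$v = v(P)$. By the choice of the heavy child, $g_v \le |P| + m_P - m_v$. Hence
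\[
m_P \le (m_v - g_v) + 2(m_P - m_v) + |P| \le 4\gamma_P + |P|.
\]
Next, the recursion of Step~(b) splits the weight of each subpath~$I$ into three parts. The chain rule for entropy gives
\[
\sum_{u \in P} m_u \log \frac{m_P}{m_u} \le \log 3 \, \sum_I m_I = \log 3 \, \Big( m_P + \sum_I \big( m_I - m_{v(I)} \big) \Big) \le \log 3 \, (m_P + 2\gamma_P),
\]
where~$I$ ranges over the subpaths met in the recursion. The two estimates prove the claim.
\end{proof}

\subsection{The smallest diameter}

We conclude with the linear bound, which reduces to a count on trees.

\begin{proof}[Proof of Theorem~\ref{theo:linear}]
If~$G$ is a path or a cycle, it contains a spanning path. The diameter of the corresponding associahedron is at least~$2n-6$ for every~$n$~\cite{STT, Pournin}, and we conclude by~\eqref{eq:additive}.

Otherwise, $G$ has a vertex~$c$ of degree at least~$3$, and a spanning tree containing three edges at~$c$. By~\eqref{eq:additive}, we can assume that~$G$ is this tree. Partition~$V \ssm \{c\}$ into three non-empty unions~$A_1, A_2, A_3$ of components of~$G - c$. Let~$\alpha_i$ list~$A_i$ by non-increasing distance from~$c$, and consider any sequence of swaps from
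\[
\pi = \alpha_1 \, \alpha_2 \, \alpha_3 \, c \qquad \text{to} \qquad \pi' = \alpha_3 \, \alpha_2 \, \alpha_1 \, c.
\]
Call a vertex~$v \ne c$ \defn{high} in an ordering if it precedes all the other vertices of the path from~$v$ to~$c$. Every vertex other than~$c$ is high in~$\pi$ and in~$\pi'$. Let~$X$ be the set of the vertices that remain high throughout the sequence, and let~$x_i = |X \cap A_i|$.

A vertex~$v \notin X \cup \{c\}$ ceases to be high at some swap, and becomes high again at another. Each of these swaps exchanges~$v$ with a vertex of its path to~$c$. It is costly, because this whole path lies in the suffix starting at the swapped pair. It also determines~$v$, as the swapped vertex that is farther from~$c$. We have thus found~$2(n-1-|X|)$ costly swaps, each inside one of the sets~$A_i \cup \{c\}$.

We claim that for~$i \ne j$ there are at least~$x_i + x_j - 1$ costly swaps between~$A_i$ and~$A_j$.
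\begin{itemize}
\item Assume that~$x_i, x_j \ge 1$. Any two vertices~$u \in X \cap A_i$ and~$v \in X \cap A_j$ are swapped at some point. Both are high, so they are connected through~$c$ in the suffix and the swap is costly. This gives~$x_i x_j \ge x_i + x_j - 1$ costly swaps.
\item Assume that one of the two numbers vanishes, say~$x_j = 0$. A vertex~$v \in X \cap A_i$ precedes all of~$A_j$ in exactly one of~$\pi, \pi'$. So at some point it is swapped with the first vertex of~$A_j$. The suffix starting at this pair contains~$A_j$ and the path from~$v$ to~$c$, so the swap is costly. This gives~$x_i$ costly swaps.
\end{itemize}
Summing over the three pairs~$\{i,j\}$, the sequence has at least~$2(n-1-|X|) + 2|X| - 3 = 2n-5$ costly swaps.
\end{proof}


\end{document}
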